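\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Short Proofs of Two Theorems on the DP Color Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,m)$ is the counterpart for DP-coloring of the chromatic polynomial $P(G,m)$. Answering two questions of Kaul and Mudrock, Mudrock and Thomason proved that (1) $P(G,m)-P_{DP}(G,m)=O(m^{n-g})$ when $g$ is odd and $G$ is an $n$-vertex graph of girth $g$ or $g+1$, and (2) for every graph $G$, the two functions agree on the cone $K_1\vee G$ once $m$ is large. Their proofs, and those of later generalizations, estimate an inclusion-exclusion sum over all sets of edges. We derive both theorems from one inequality, which follows in a few lines from deletion-contraction and Pascal's rule. The argument also shows that $m\geq |E(K_1\vee G)|^5$ is large enough in (2).
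\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple and have at least one vertex. A \emph{multigraph} may also have loops and parallel edges. We regard a loop as a cycle of length 1 and a pair of parallel edges as a cycle of length 2. Deleting an edge $e$ of $G$ gives $G-e$. If $e$ is not a loop, then $G/e$ is obtained from $G-e$ by identifying the ends of $e$, and all loops and parallel edges that arise are kept. We let $[m]=\{1,\ldots,m\}$ for $m\in\N=\{1,2,\ldots\}$. The symbol $\vee$ denotes the join, and $K_1\vee G$ is called the \emph{cone} of $G$.

\subsection{List Coloring and DP-Coloring}

A \emph{proper $m$-coloring} of a multigraph $G$ is a function $V(G)\to[m]$ that takes different values at the two ends of every edge. In list coloring, which is due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}, each vertex draws its color from a list of its own. In DP-coloring, which is due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}, each edge also has its own rule for which colors conflict.

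Formally, an \emph{$m$-fold cover} of a graph $G$ is a pair $\mathcal{H}=(L,H)$ built as follows. Take pairwise disjoint $m$-cliques $L(v)$, one for each $v\in V(G)$, and for each $uv\in E(G)$ add a possibly empty matching between $L(u)$ and $L(v)$. The resulting graph is $H$. An \emph{$\mathcal{H}$-coloring} of $G$ is an independent set of $H$ that meets every $L(v)$.

\subsection{Counting Proper Colorings and DP-Colorings}

The chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of $G$; it is zero if $G$ has a loop. Kaul and Mudrock~\cite{KM21} defined the \emph{DP color function} $P_{DP}(G,m)$ of a graph $G$ to be the least number of $\mathcal{H}$-colorings admitted by an $m$-fold cover $\mathcal{H}$ of $G$. By a theorem of Donner~\cite{D92}, the corresponding minimum for list coloring equals $P(G,m)$ for all large $m$. In contrast, $P_{DP}(G,m)<P(G,m)$ for all large $m$ if $G$ has even girth~\cite{KM21}. Kaul and Mudrock asked how large the gap can be, and whether joining $G$ to a clique closes it.

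\begin{ques}[\cite{KM21}]\label{ques: gap}
Does every $n$-vertex graph $G$ satisfy $P(G,m)-P_{DP}(G,m)=O(m^{n-3})$?
\end{ques}

\begin{ques}[\cite{KM21}]\label{ques: join}
Given a graph $G$, can $p\in\N$ be chosen so that $P_{DP}(K_p\vee G,m)=P(K_p\vee G,m)$ for all large $m$?
\end{ques}

Mudrock and Thomason~\cite{MT21} answered both questions affirmatively. They expand the number of $\mathcal{H}$-colorings by inclusion-exclusion and compare the result with Whitney's formulas for the coefficients of $P(G,m)$. For Question~\ref{ques: join} they need separate estimates for sets of three, four, five, six, and at least seven edges. Dong and Yang~\cite{DY22} and Zhang and Dong~\cite{ZD22} proved eventual equality for wider classes of graphs. They subtract the two inclusion-exclusion expansions term by term and estimate the terms according to the components of the corresponding spanning subgraphs. Recently Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU26}, who also work with this expansion, found the leading term of the gap for graphs of even girth.

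\subsection{Summary of Results}

We give self-contained proofs of both theorems of~\cite{MT21}, in the following explicit forms.

\begin{thm}\label{thm: general}
Let $g\geq 3$ be odd, and let $G$ be a graph with $n$ vertices, $s$ edges, and no cycle of length less than $g$. Then for every $m\in\N$,
$$0\leq P(G,m)-P_{DP}(G,m)\leq \binom{s}{g}\,n\,m^{n-g}.$$
In particular, this difference is $O(m^{n-g})$ if $G$ has girth $g$ or $g+1$, and it is $O(m^{n-3})$ for every $n$-vertex graph.
\end{thm}

\begin{thm}\label{thm: cone}
Let $G$ be any graph, and let $s=|E(K_1\vee G)|$. Then $P_{DP}(K_1\vee G,m)=P(K_1\vee G,m)$ for every integer $m\geq s^5$.
\end{thm}

The proofs use no expansion over sets of edges, no count of lifts of subgraphs to the cover, and no information about the coefficients of $P(G,m)$. The idea is that contracting an edge reverses a sign and lowers the girth by at most one. So a bound whose sign alternates with $g$ can be proved by induction, provided that it is stated for multigraphs and for all $g\geq0$. This is Lemma~\ref{lem: main}. Theorem~\ref{thm: general} is a special case of it, and Theorem~\ref{thm: cone} follows by contracting one triangle to a loop. We have not optimized the threshold $s^5$; the estimates in~\cite{MT21} give a threshold that is exponential in the number of edges.

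Several ingredients come from earlier work. The colorings in Section~\ref{main} are Zaslavsky's totally frustrated states of a permutation gain graph~\cite{Z09}, for which switching and deletion-contraction are standard. Closest to our method is a paper of Mudrock~\cite{M21}. It gives a deletion-contraction relation for covers of loopless multigraphs, uses it to treat cycles by induction, and combines it with the asymptotic form of Theorem~\ref{thm: general}, quoted from~\cite{MT21}, to bound the number of DP-colorings from above. That bound corresponds to even $g$ in Lemma~\ref{lem: main}. Here the two parities prove each other, so nothing has to be quoted. For Theorem~\ref{thm: cone} we borrow from~\cite{MT21} the plan of normalizing the cover at the apex and letting triangles through the apex outweigh the errors. Singling out the edge that moves the most colors is a step in~\cite{ZD22}, and greedy counts of DP-colorings appear in~\cite{KM21}.

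\section{Proofs of Results}\label{main}

We first describe covers by permutations. Fix $m\in\N$. A \emph{labeling} $\sigma$ of a multigraph $G$ gives each edge $e$ a direction and a permutation $\sigma_e$ of $[m]$, called its \emph{label}. A \emph{$\sigma$-coloring} is a function $f:V(G)\to[m]$ such that
$$f(v)\neq\sigma_e(f(u))\quad\text{for every edge $e$ directed from $u$ to $v$.}$$
Thus a loop requires its vertex to receive a color that its label moves. Reversing an edge and inverting its label does not change the $\sigma$-colorings. Define
$$D(G)=(\text{number of $\sigma$-colorings of $G$})-P(G,m).$$
The labeling is suppressed in this notation. Edges keep their directions and labels when other edges are deleted or contracted.

Completing the matchings of a cover to perfect matchings creates no new $\mathcal{H}$-colorings. Once each $L(v)$ is identified with $[m]$, perfect matchings are permutations and $\mathcal{H}$-colorings are $\sigma$-colorings. Hence, for every graph $G$,
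\begin{equation}\label{eq: min}
P_{DP}(G,m)-P(G,m)=\min_\sigma D(G)\leq 0,
\end{equation}
where the inequality holds because $D(G)=0$ when every label is the identity.

In a loopless multigraph we can \emph{straighten} an edge $e$ directed from $u$ to $v$, that is, make its label the identity, by renaming the colors at $v$. Explicitly, put $\pi=\sigma_e$, replace $\sigma_a$ by $\pi^{-1}\circ\sigma_a$ for each edge $a$ entering $v$, and replace $\sigma_a$ by $\sigma_a\circ\pi$ for each edge $a$ leaving $v$. Changing $f(v)$ to $\pi^{-1}(f(v))$ is a bijection from the old colorings to the new ones, so $D(G)$ is unchanged. A color that was fixed by all labels is still fixed by all labels.

\begin{pro}[see~\cite{Z09,M21}]\label{pro: dc}
If $e$ is an edge of a labeled multigraph $G$, $e$ is not a loop, and $\sigma_e$ is the identity, then $D(G)=D(G-e)-D(G/e)$.
\end{pro}

\begin{proof}
The $\sigma$-colorings of $G-e$ that differ at the ends of $e$ are the $\sigma$-colorings of $G$. Those that agree there correspond to the $\sigma$-colorings of $G/e$. The same holds for proper $m$-colorings, and we subtract.
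\end{proof}

\subsection{Proof of Theorem~\ref{thm: general}}

Both theorems rest on the following inequality.

\begin{lem}\label{lem: main}
Let $g\geq 0$ be an integer, and let $G$ be a labeled multigraph with $n$ vertices, $s$ edges, and no cycle of length less than $g$. If $X\subseteq[m]$ and every label fixes every color outside $X$, then
$$(-1)^gD(G)\leq\binom{s}{g}\,n\,|X|\,m^{n-g-1}.$$
\end{lem}

\begin{proof}
A $\sigma$-coloring that uses no color of $X$ is proper, and at most $n|X|m^{n-1}$ functions $V(G)\to[m]$ use a color of $X$. This proves the case $g=0$.

We prove the remaining cases together by induction on $s$. Let $g\geq1$. If $s=0$, then $D(G)=0$. If $G$ has a loop, then $g=1$ and $P(G,m)=0$, so the left side is at most $0$. Otherwise, straighten any edge $e$. The multigraph $G-e$ has $n$ vertices and no cycle of length less than $g$, while $G/e$ has $n-1$ vertices and no cycle of length less than $g-1$. By Proposition~\ref{pro: dc} and induction,
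\begin{align*}
(-1)^gD(G)&=(-1)^gD(G-e)+(-1)^{g-1}D(G/e)\\
&\leq\left(\binom{s-1}{g}+\binom{s-1}{g-1}\right)n\,|X|\,m^{n-g-1},
\end{align*}
and Pascal's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Since $g$ is odd, Lemma~\ref{lem: main} with $X=[m]$ gives $D(G)\geq-\binom{s}{g}nm^{n-g}$ for every labeling of $G$. Now apply~\eqref{eq: min}. For the last assertion, note that every graph satisfies the hypothesis with $g=3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: cone}}

Let $M=K_1\vee G$ have $n$ vertices and $s$ edges, let $w$ be the vertex of the $K_1$, and let $m\geq s^5$. By~\eqref{eq: min}, it suffices to show that $D(M)\geq0$ for every labeling of $M$.

\begin{proof}[Proof of Theorem~\ref{thm: cone}]
Direct the edges at $w$ away from $w$ and straighten them all; straightening one of them does not affect the others. If every label is now the identity, then $D(M)=0$. Otherwise, choose an edge $e=uv$ whose label moves the most colors, say $k>0$ of them. Then $e\in E(G)$, so $3\leq n\leq s$. The set $X$ of colors moved by at least one label satisfies $|X|\leq sk$.

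Applying Proposition~\ref{pro: dc} to $wu$ and then to $wv$ gives
$$D(M)=D(M_1)-D(M_2)+D(M_3),$$
where $M_1=M-wu$, $M_2=(M/wu)-wv$, and $M_3=(M/wu)/wv$. Now $M_1$ is simple with $n$ vertices, and $M_2$ is loopless with $n-1$ vertices. So Lemma~\ref{lem: main}, with $g=3$ and $g=2$ respectively, yields
$$-D(M_1)+D(M_2)\leq\left(\binom{s-1}{3}+\binom{s-2}{2}\right)n\,|X|\,m^{n-4}\leq\binom{s}{3}s^2k\,m^{n-4}.$$

In $M_3$ the vertices $u,v,w$ have merged, and $e$ is the only loop. Thus $P(M_3,m)=0$, and $D(M_3)$ is simply the number of $\sigma$-colorings of $M_3$. Give the merged vertex any of the $k$ colors moved by $\sigma_e$, and color the other $n-3$ vertices one at a time. At each step every edge forbids at most one color. Together with Bernoulli's inequality, this shows that
$$D(M_3)\geq k(m-s)^{n-3}\geq k\,m^{n-4}\bigl(m-(n-3)s\bigr)\geq k\,m^{n-4}(m-s^2).$$
Since $m\geq s^5$ and $s\geq 3$, we conclude that
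\[
D(M)\geq k\,m^{n-4}\left(m-s^2-\binom{s}{3}s^2\right)>0. \qedhere
\]
\end{proof}

\end{document}
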